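\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\poly}{\operatorname{poly}}
\newcommand{\pset}{\mathcal{P}}
\newcommand{\qset}{\mathcal{Q}}
\newcommand{\xset}{\mathcal{X}}
\newcommand{\yset}{\mathcal{Y}}

\title{A Short Proof of a Polynomial Bound for the Excluded Grid Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Excluded Grid Theorem of Robertson and Seymour provides a function $f$ such that treewidth at least $f(g)$ forces the $(g\times g)$-grid as a minor. The function can be taken to be a polynomial, but the known proofs of this fact are long. We give a short proof that $f(g)=O(g^{18}\log^4 g)$ suffices, which implies the bound $O(g^{19}\poly\log g)$ of Chuzhoy. The argument works directly in graphs of arbitrary degree. It uses only three results without proof: Menger's theorem, Mader's theorem on highly connected subgraphs, and the Lov\'asz Local Lemma.
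\end{abstract}

\section{Introduction}

The $(g\times g)$-grid has treewidth $g$, and taking a minor never increases treewidth. The Excluded Grid Theorem of Robertson and Seymour~\cite{RS86} is a converse: there is a function $f$ such that a graph with no $(g\times g)$-grid minor has treewidth less than $f(g)$. The theorem underlies the Graph Minors series and many results in parameterized algorithms and Erd\H{o}s--P\'osa theory, and their bounds depend on the growth of $f$. We give a short proof of the following version.

\begin{theorem}\label{thm: main}
There is a constant $c$ such that, for every integer $g\geq 2$, every graph of treewidth at least $cg^{18}\log^4 g$ contains the $(g\times g)$-grid as a minor.
\end{theorem}

Robertson, Seymour and Thomas~\cite{RST94} showed that $f(g)=2^{O(g^5)}$ suffices and that $f(g)=\Omega(g^2\log g)$ is necessary. Diestel et al.~\cite{DJGT99} and Leaf and Seymour~\cite{LS15} gave other proofs with exponential bounds. The first polynomial bound, $O(g^{98}\poly\log g)$, is due to Chekuri and Chuzhoy~\cite{CC16}. Chuzhoy lowered the exponent to $36$~\cite{Chu15} and then to $19$~\cite{Chu16}, and Chuzhoy and Tan~\cite{CT21} lowered it to $9$. Exponents $8$~\cite{Bon26} and $6$~\cite{Haj26} were announced in 2026. Theorem~\ref{thm: main} implies the main theorem of~\cite{Chu16}. It does not reach the last three bounds, and we make no algorithmic claims. Its point is the proof.

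The earlier polynomial bounds are obtained through a \emph{path-of-sets system}, a sequence of disjoint clusters whose boundaries are well-linked. The proof in~\cite{Chu16} first reduces the maximum degree to $3$ using~\cite{CC15}, which itself rests on the construction of~\cite{CC16}. It then combines two procedures for splitting clusters, a tree-of-sets system, and a recursive embedding of the grid. The proof in~\cite{CT21} is the simplest one known to us that attains exponent $19$ or better. It still needs the degree reduction, a path-of-sets system with additional clusters attached, the cut-matching game, minors in expanders, well-linked decompositions, and the boosting of well-linkedness. The proof below uses none of these tools.

We now outline it. A standard lemma turns large treewidth into one connected set for each vertex of the grid, and one family of $m$ disjoint paths for each edge. It would suffice to choose one path from every family so that the chosen paths are disjoint. By the Local Lemma this is possible, unless two families $\qset,\qset'$ contain $\Omega(m^2/g^2)$ intersecting pairs of paths.

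To handle that case, we delete vertices beforehand for as long as all the connections survive. Every remaining vertex then lies in a minimum separator for one of the $O(g^2)$ connections. So a single family $\pset$, possibly different from both $\qset$ and $\qset'$, has minimum separators passing through $\Omega(m^2/g^4)$ of the intersections. These separators can be nested, and they cut the graph into slices that the paths of $\pset$ traverse in order. Mader's theorem finds highly connected clusters of pieces of $\qset$ and $\qset'$ inside the slices. A counting argument gives a long sequence of clusters in which consecutive members meet many common paths of $\pset$. One application of Menger's theorem then routes disjoint paths through the whole sequence. The result is a \emph{grill}, in which a grid is easy to find.

Several of these steps come from earlier work. The random choice of paths, with a dense pair of families as the only obstruction, is due to Reed and Wood~\cite{RW12}. Lemma~\ref{lem: mesh} is a form of the mesh lemma of~\cite{DJGT99}, and grills and Lemma~\ref{lem: grill} come from~\cite{LS15}. Slicing a minimal linkage by small separators appears in~\cite{DJGT99}. The closest predecessor of Section~\ref{sec: grill} is~\cite{CT21}, where clusters are found in slices and then chained through shared paths. Hajiaghayi~\cite{Haj26} refines that scheme by cutting paths into segments and keeping one level of a recursive bisection, and our Step~1 does something similar. For digraphs, Campos et al.~\cite{CILNS26} also start from the dichotomy of~\cite{RW12} and turn a dense pair into a path of well-linked sets, in a much longer proof whose tools include Mader's theorem.

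The simplification comes from two choices that we have not seen in these proofs. First, all families are minimized at once, and the dense pair is sliced by the separators of whichever family accounts for its intersections. Hence no family is ever rerouted, and all families can have the same size. Second, the clusters need not be well-linked. They only have to survive the deletion of a few vertices, because the final routing is done in a directed graph.

\paragraph{Organization.}
Section~\ref{sec: prelims} collects the tools. Section~\ref{sec: grid} states the main technical result, Theorem~\ref{thm: crossing}, and derives Theorem~\ref{thm: main} from it. Section~\ref{sec: grill} proves Theorem~\ref{thm: crossing}. The Appendix contains full proofs of the two lemmas adapted from~\cite{DJGT99,LS15}.

\section{Preliminaries}\label{sec: prelims}

Graphs are finite and simple, logarithms have base $2$, and ``disjoint'' means vertex-disjoint. A vertex set $C$ is \emph{connected} if it induces a non-empty connected graph, and $N(C)$ is the set of vertices outside $C$ with a neighbor in $C$. An \emph{$A$--$B$ path} meets $A$ exactly in its first vertex and $B$ exactly in its last; it may be a single vertex. A \emph{linkage} is a set of disjoint paths, and an \emph{$A$--$B$ linkage} is a linkage of $A$--$B$ paths. A graph is \emph{$\kappa$-connected} if it has more than $\kappa$ vertices and stays connected after the deletion of any set of fewer than $\kappa$ vertices.

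\subsection{Three Classical Theorems}

\begin{theorem}[Menger; see~\cite{Die17}]
In a graph or a directed graph, the maximum size of an $A$--$B$ linkage equals the minimum size of a vertex set that meets every $A$--$B$ path.
\end{theorem}

\begin{theorem}[Mader~\cite{Mad72}; see~{\cite[Theorem 1.4.3]{Die17}}]
For every integer $\kappa\geq 1$, every non-empty graph $G$ with $|E(G)|\geq 2\kappa|V(G)|$ has a $\kappa$-connected subgraph.
\end{theorem}

\begin{theorem}[Local Lemma~\cite{EL75}; see~\cite{RW12} for this form]
Consider finitely many events, each of probability at most $p$, and each mutually independent of all but at most $d$ of the others. If $ep(d+1)\leq 1$, then with positive probability none of them occurs.
\end{theorem}

\subsection{Treewidth, Grills and Grids}

A \emph{tree-decomposition} of $G$ assigns a subset of $V(G)$, called a bag, to each node of a tree. The two ends of every edge must share a bag, and the bags containing any given vertex must form a non-empty subtree. The \emph{treewidth} of $G$ is the least $k$ for which all bags can have size at most $k+1$. The \emph{$(g\times g)$-grid} has vertex set $\{1,\ldots,g\}^2$, with $(i,j)$ adjacent to $(i',j')$ when $|i-i'|+|j-j'|=1$. We use treewidth only through the next lemma.

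\begin{lemma}\label{lem: mesh}
Let $h,m\geq 1$ be integers, and let $G$ have treewidth at least $(h+1)m$. Then $G$ has disjoint connected sets $C,V_1,\ldots,V_h$ such that, for all $a\neq b$, the graph $G[C]$ contains $m$ disjoint paths from $N(V_a)\cap C$ to $N(V_b)\cap C$.
\end{lemma}

\begin{definition}
A \emph{grill} of width $w$ and length $\ell$ is a graph on $\{1,\ldots,w\}\times\{1,\ldots,\ell\}$ with the following edges. Each \emph{row} $\{i\}\times\{1,\ldots,\ell\}$ is a path in the natural order, each \emph{column} $\{1,\ldots,w\}\times\{j\}$ induces an arbitrary connected graph, and there are no other edges.
\end{definition}

\begin{lemma}\label{lem: grill}
For every integer $g\geq 2$, every grill of width $9g^2$ and length $4g^3$ contains the $(g\times g)$-grid as a minor.
\end{lemma}

Both lemmas are proved in the Appendix.

\subsection{Tight Separations}

A \emph{separation} of a graph $H$ is a pair $(L,R)$ of vertex sets with $L\cup R=V(H)$ and no edge between $L\setminus R$ and $R\setminus L$. Its \emph{order} is $|L\cap R|$. Suppose that $H$ has an $A$--$B$ linkage $\pset$ of size $m$. Then every separation with $A\subseteq L$ and $B\subseteq R$ has order at least $m$.

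\begin{definition}
Such a separation is \emph{tight for $(A,B)$} if its order is exactly $m$. A vertex is \emph{tight for $(A,B)$} if it belongs to $L\cap R$ for some tight separation $(L,R)$.
\end{definition}

If $(L,R)$ is tight, then $L\cap R$ consists of one vertex from each path of $\pset$. So each of these paths meets $L$ in an initial subpath and $R$ in a final subpath.

If $H-v$ has no $A$--$B$ linkage of size $m$, then $v$ is tight. Indeed, by Menger's theorem some set $S\ni v$ of at most $m$ vertices meets all $A$--$B$ paths of $H$. Let $L$ consist of $S$ and the components of $H-S$ that meet $A$, and let $R$ consist of $S$ and the other components.

Finally, we need the standard fact that minimum separators can be uncrossed.

\begin{observation}\label{obs: nested}
Let $W$ be a set of $\mu$ tight vertices. There are tight separations $(L_t,R_t)$ for $1\leq t\leq\mu$, not necessarily distinct, such that $L_1\subseteq\cdots\subseteq L_\mu$ and $R_1\supseteq\cdots\supseteq R_\mu$, and every vertex of $W$ lies in some $L_t\cap R_t$.
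\end{observation}

\begin{proof}
If $(L,R)$ and $(L',R')$ are tight, then so are $(L\cup L',R\cap R')$ and $(L\cap L',R\cup R')$. Indeed, both have order at least $m$, and their orders sum to $2m$ because $|L\cap R|=|L|+|R|-|V(H)|$.

Start with the two dummy separations $(\emptyset,V(H))$ and $(V(H),\emptyset)$, and insert one separation for each $v\in W$, as follows. Let $(L,R)$ be tight with $v\in L\cap R$. Let $(L',R')$ and $(L'',R'')$ be the consecutive members of the current sequence with $v\notin L'$ and $v\in L''$; note that $v\in R'$. Between them insert
\[\bigl((L\cup L')\cap L'',\ (R\cap R')\cup R''\bigr).\]
This separation is tight, since combining with a dummy changes nothing. It keeps the sequence nested and has $v$ on both sides. At the end, discard the dummies.
\end{proof}

\section{Constructing the Grid Minor}\label{sec: grid}

The following theorem is the core of the argument. Its three linkages may overlap arbitrarily, and may even coincide.

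\begin{theorem}\label{thm: crossing}
Let $m\geq 2$ and $w,\ell\geq 1$ be integers. Let $\pset,\qset,\qset'$ be linkages of size $m$ in a graph $H$, where $\pset$ is an $A$--$B$ linkage. Suppose that for at least
\[10^4\,\ell\sqrt{w}\;m^{3/2}\log^2 m\]
pairs $(Q,Q')\in\qset\times\qset'$, the paths $Q$ and $Q'$ share a vertex that is tight for $(A,B)$. Then $H$ contains a grill of width $w$ and length $\ell$ as a minor.
\end{theorem}

We postpone the proof to Section~\ref{sec: grill}, and first deduce a routing statement and Theorem~\ref{thm: main}.

\begin{corollary}\label{cor: routing}
Let $g,n,m\geq 2$ be integers with $\sqrt m\geq 10^6n^2g^4\log^2m$. Suppose that a graph $H$ has an $A_i$--$B_i$ linkage of size $m$ for each $1\leq i\leq n$. Then $H$ contains either the $(g\times g)$-grid as a minor, or disjoint paths $P_1,\ldots,P_n$ where each $P_i$ is an $A_i$--$B_i$ path.
\end{corollary}

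\begin{proof}
Delete vertices from $H$, and from the sets $A_i,B_i$, for as long as the hypothesis remains true. Afterwards, every vertex of $H$ is tight for some pair $(A_i,B_i)$. For each $i$, fix an $A_i$--$B_i$ linkage $\pset_i$ of size $m$ in this graph, and choose $P_i\in\pset_i$ uniformly and independently at random.

For $i<j$, the event that $P_i$ meets $P_j$ is mutually independent of all but at most $2(n-2)$ of the other such events. If each of these events has probability at most $1/(6n)$, then the Local Lemma gives disjoint paths.

Otherwise, for some $i<j$, more than $m^2/(6n)$ pairs in $\pset_i\times\pset_j$ intersect. Each such pair shares a vertex, which is tight for some $(A_k,B_k)$. Hence for some $k$, the number of pairs that share a vertex tight for $(A_k,B_k)$ is at least
\[\frac{m^2}{6n^2}\geq 10^4\cdot 12g^4\cdot m^{3/2}\log^2m.\]
Apply Theorem~\ref{thm: crossing} to $\pset_k,\pset_i,\pset_j$ with $w=9g^2$ and $\ell=4g^3$, so that $\ell\sqrt w=12g^4$. By Lemma~\ref{lem: grill}, the resulting grill contains the grid as a minor.
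\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Let $n=2g(g-1)$ be the number of edges of the grid, and let $m=\lceil c_0g^{16}\log^4g\rceil$. For a large enough absolute constant $c_0$, the inequality in Corollary~\ref{cor: routing} holds for all $g\geq 2$. Let $G$ have treewidth at least $(g^2+1)m=O(g^{18}\log^4g)$.

Lemma~\ref{lem: mesh} gives a set $C$ and a connected set $V_a$ for each vertex $a$ of the grid. Apply Corollary~\ref{cor: routing} to $G[C]$, with the pair $(N(V_a)\cap C,\,N(V_b)\cap C)$ for each edge $ab$ of the grid. If the outcome is a grid minor, we are done. Otherwise we obtain disjoint paths in $G[C]$, one for each edge $ab$, joining a neighbor of $V_a$ to a neighbor of $V_b$. Contracting the sets $V_a$ now shows that the grid is a minor of $G$.
\end{proof}

\section{Constructing a Grill}\label{sec: grill}

In this section we prove Theorem~\ref{thm: crossing}. We call the paths of $\pset$ \emph{rows}. For each of the pairs $(Q,Q')$ in the theorem, choose one shared tight vertex. Let $W$ be the set of chosen vertices, and let $\mu=|W|$. Since $\qset$ and $\qset'$ are linkages, each vertex of $W$ determines its pair. Therefore
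\[10^4\,\ell\sqrt{w}\;m^{3/2}\log^2 m\leq\mu\leq m^2,\]
and in particular $m\geq w$. We use the integer parameters
\[\lambda=2(\lfloor\log\mu\rfloor+1),\qquad \kappa=\lceil 3\sqrt{wm}\,\rceil,\qquad r=16\lambda\kappa.\]
Then $\lambda\leq 6\log m$ and $3w\leq\kappa\leq 4\sqrt{wm}$. Since $64\cdot 36\cdot 4<10^4$, it follows that
\begin{equation}\label{eq: mu}
\mu\geq 64\lambda^2\kappa\ell m=4\lambda r\ell m.
\end{equation}
Let $(L_t,R_t)$, for $1\leq t\leq\mu$, be the separations given by Observation~\ref{obs: nested}, and write $S_t=L_t\cap R_t$. We set $L_0=\emptyset$, and $R_t=\emptyset$ for $t>\mu$. The proof has four steps.

\paragraph{Step 1: Segments and Slices.}
Cut each path of $\qset$ that meets $W$ into disjoint subpaths, each containing exactly $r$ vertices of $W$, except for the last, which contains between $1$ and $r$. Call these subpaths \emph{red segments}. Define \emph{blue segments} from $\qset'$ in the same way. Segments of the same color are disjoint. By~\eqref{eq: mu}, there are at most $\mu/r+m\leq 2\mu/r$ segments of each color.

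Let $\Gamma$ be the bipartite graph on the segments that has, for each $v\in W$, an edge between the red and the blue segment containing $v$. By the choice of $W$, this graph is simple. It has $\mu$ edges, at most $4\mu/r$ vertices, and maximum degree at most $r$. The segments of a connected subgraph of $\Gamma$ have a connected union in $H$.

Every segment meets $W$, and hence meets some $S_t$. Its \emph{rank} is the largest $j$ such that it meets a set $S_t$ with $t$ divisible by $2^j$. Label each edge of $\Gamma$ with the rank and the color of its end of larger rank, breaking ties arbitrarily. There are at most $\lambda$ labels, so some label appears on at least $\mu/\lambda$ edges. By symmetry, we may assume that it is $(j,\text{red})$. Let $\Gamma'$ be the subgraph of $\Gamma$ induced by the red segments of rank exactly $j$ and the blue segments of rank at most $j$. Then $\Gamma'$ has at least $\mu/\lambda$ edges.

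For each odd multiple $t$ of $2^j$ with $1\leq t\leq\mu$, define the \emph{slice}
\[U_t=V(H)\setminus\bigl(L_{t-2^j}\cup R_{t+2^j}\bigr).\]
For each red segment $Q$ of $\Gamma'$, fix an odd multiple $t(Q)$ of $2^j$ and a vertex of $Q$ in $S_{t(Q)}$. Let $P(Q)$ be the row through that vertex.

\begin{claim}\label{claim: slices}
(a) The slices are disjoint. Each row meets each slice $U_t$ in a possibly empty subpath, and these subpaths appear along the row in increasing order of $t$.

(b) If a connected subgraph $X$ of $\Gamma'$ contains a red segment $Q$, then all segments of $X$ lie in $U_{t(Q)}$.
\end{claim}

\begin{proof}
(a) A row meets each $L_s$ in an initial subpath and each $R_s$ in a final subpath, so it meets $U_t$ in a subpath. If $t<t'$ index two slices, then $s=t+2^j\leq t'-2^j$. Thus $U_t\subseteq L_s$ and $U_{t'}\cap L_s=\emptyset$, which proves the remaining assertions.

(b) Let $t=t(Q)$, and let $K$ be the union of the segments of $X$. Consider $s=t\pm 2^j$ with $1\leq s\leq\mu$. Since $2^{j+1}$ divides $s$ and all segments of $X$ have rank at most $j$, the connected graph $K$ avoids $S_s$. So it lies in $L_s\setminus R_s$ or in $R_s\setminus L_s$. As $K$ meets $S_t=L_t\cap R_t$, it lies in $R_s\setminus L_s$ when $s<t$, and in $L_s\setminus R_s$ when $s>t$. Hence $K$ avoids $L_{t-2^j}\cup R_{t+2^j}$.
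\end{proof}

\paragraph{Step 2: Finding the Clusters.}
A \emph{cluster} is a $\kappa$-connected subgraph of $\Gamma'$. Let $\xset$ be a maximal family of clusters, no two of which share a red segment. By Claim~\ref{claim: slices}, all red segments $Q$ of a cluster $X$ have the same index $t(Q)$, which we denote by $t(X)$. The set of \emph{rows of $X$} is
\[\pset(X)=\{P(Q)\mid Q\text{ is a red segment of }X\}.\]
Red segments are disjoint, and a row has only one vertex in each $S_t$. So distinct red segments $Q$ with the same index $t(Q)$ have distinct rows $P(Q)$. This has two consequences. First, $|\pset(X)|$ is the number of red segments of $X$, which is at least $\kappa$ because $X$ is bipartite with minimum degree at least $\kappa$. Second, distinct clusters $X,X'\in\xset$ with $t(X)=t(X')$ have no row in common.

\begin{claim}\label{claim: total}
$\sum_{X\in\xset}|\pset(X)|\geq 2\ell m$.
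\end{claim}

\begin{proof}
The sum is the number $z$ of red segments in the clusters of $\xset$. Deleting these segments from $\Gamma'$ removes at most $rz$ edges. By the maximality of $\xset$, the remaining graph contains no cluster. By Mader's theorem it has at most $2\kappa\cdot 4\mu/r=\mu/(2\lambda)$ edges. So $rz\geq\mu/(2\lambda)\geq 2r\ell m$, by~\eqref{eq: mu}.
\end{proof}

\paragraph{Step 3: Chaining the Clusters.}
A sequence $X_1,X_2,\ldots$ of clusters of $\xset$ is a \emph{chain} if $t(X_1)<t(X_2)<\cdots$ and consecutive clusters have at least $3w$ rows in common.

\begin{claim}\label{claim: chain}
There is a chain of $\ell$ clusters.
\end{claim}

\begin{proof}
Let the \emph{height} of $X\in\xset$ be the largest number of clusters in a chain ending at $X$. Two clusters of equal height share fewer than $3w$ rows. Indeed, if their indices are equal then they share none, and otherwise $3w$ common rows would give the later cluster a greater height.

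Suppose that all heights are less than $\ell$. By Claim~\ref{claim: total}, some family $\yset$ of clusters of equal height satisfies $\sum_{X\in\yset}|\pset(X)|>2m$. Take $\yset$ inclusion-wise minimal, and let $y=|\yset|$. Since $\kappa\leq|\pset(X)|\leq m$ for every cluster, we have $y-1\leq 2m/\kappa$ and $y\leq 3m/\kappa$. Therefore
\[m\geq\Bigl|\bigcup_{X\in\yset}\pset(X)\Bigr|\geq\sum_{X\in\yset}|\pset(X)|-3w\binom y2>2m-\frac{9wm^2}{\kappa^2}\geq m,\]
a contradiction.
\end{proof}

\paragraph{Step 4: Routing through the Chain.}
Let $X_1,\ldots,X_\ell$ be a chain. Let $C_i$ be the vertex set of the component of $H[U_{t(X_i)}]$ that contains the segments of $X_i$. By Claim~\ref{claim: slices}, these sets are well defined and disjoint. Every row of $X_i$ meets a segment of $X_i$, so its whole subpath in $U_{t(X_i)}$ lies in $C_i$.

For each common row $P$ of $X_i$ and $X_{i+1}$, call the subpath of $P$ from its last vertex in $C_i$ to its first vertex in $C_{i+1}$ a \emph{connector}. By Claim~\ref{claim: slices}(a), the inner vertices of a connector avoid $C_1\cup\cdots\cup C_\ell$ and all other connectors.

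We define a directed graph $D$ on $C_1\cup\cdots\cup C_\ell$. It contains both orientations of every edge of each $H[C_i]$. For every connector from $C_i$ to $C_{i+1}$, it also contains one arc, from the first vertex of the connector to the last. The undirected graph underlying $D$ is a minor of $H$.

\begin{claim}\label{claim: route}
$D$ contains $w$ disjoint directed paths from $C_1$ to $C_\ell$.
\end{claim}

\begin{proof}
By Menger's theorem, it suffices to find a directed path from $C_1$ to $C_\ell$ that avoids a given set $Z$ of fewer than $w$ vertices. At most $|Z|$ segments of each color meet $Z$, and $2|Z|<\kappa$. So the segments of $X_i$ that avoid $Z$ induce a connected subgraph of $X_i$. Their union $K_i$ is a non-empty connected subgraph of $H[C_i]-Z$.

Fix $i<\ell$, and consider the at least $3w$ common rows of $X_i$ and $X_{i+1}$. Fewer than $w$ of them meet $Z$. Fewer than $w$ of them equal $P(Q)$ for a red segment $Q$ of $X_i$ that meets $Z$, and the same holds for $X_{i+1}$. Hence some common row avoids $Z$ and meets both $K_i$ and $K_{i+1}$. Following it gives a directed path from $K_i$ to $K_{i+1}$ in $D-Z$. The edges of each $K_i$ can be traversed in both directions, so $D-Z$ contains a directed path from $K_1$ to $K_\ell$.
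\end{proof}

Every arc of $D$ that leaves $C_i$ enters $C_{i+1}$. So each of the $w$ paths visits $C_1,\ldots,C_\ell$ in this order, and meets each of them in a non-empty subpath. Since $C_i$ is connected, it can be partitioned into $w$ connected sets, each containing one of these subpaths. Contract all these sets. Each $C_i$ becomes a connected graph on $w$ vertices, and each of the $w$ paths becomes a path on $\ell$ vertices. Together they form a grill of width $w$ and length $\ell$, which is a minor of $H$. This proves Theorem~\ref{thm: crossing}. \qed

\appendix

\section{Proofs Omitted from Section~\ref{sec: prelims}}

\subsection{Proof of Lemma~\ref{lem: mesh}}

The argument is that of~\cite{DJGT99}, with the attached tree chosen to be a path of connected sets, as in~\cite{LS15}.

Let $C$ be a connected set. A \emph{guard} for $C$ is a sequence $Y_1,\ldots,Y_j$ of $j\leq hm$ disjoint connected sets outside $C$ with three properties: consecutive sets are joined by an edge, the sets cover $N(C)$, and each set contains at most one vertex of $N(C)$. Call $C$ \emph{wide} if $G[C\cup N(C)]$ has no tree-decomposition in which all bags have size at most $(h+1)m$ and some bag contains $N(C)$.

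Some component of $G$ is wide, and the empty sequence is a guard for it. Let $C$ be an inclusion-wise minimal wide set that has a guard $Y_1,\ldots,Y_j$. By merging consecutive sets (or taking $j=0$ if $N(C)=\emptyset$), we may assume that each $Y_i$ contains exactly one vertex $x_i$ of $N(C)$. We claim the following.
\begin{quote}
$(*)$ If $S\subseteq C$ and $1\leq|S|\leq m$, then some component of $G[C\setminus S]$ has no guard.
\end{quote}
Otherwise, by minimality, no component $C'$ of $G[C\setminus S]$ is wide. Take the corresponding decomposition for each $C'$, and join its bag containing $N(C')$ to a common new bag $N(C)\cup S$. The result shows that $C$ is not wide, a contradiction.

Suppose that $j<hm$. Let $v\in C$ be a neighbor of $x_j$, or any vertex of $C$ if $j=0$. Then $Y_1,\ldots,Y_j,\{v\}$ is a guard for every component of $G[C\setminus\{v\}]$, contradicting $(*)$. So $j=hm$. Split the guard into $h$ runs of $m$ consecutive sets. Let $V_a$ be the union of the $a$th run, and let $T_a=V_a\cap N(C)$. Each $V_a$ is connected, and $|T_a|=m$.

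Fix $a\neq b$. Let $G'$ be obtained from $G[C\cup T_a\cup T_b]$ by deleting the edges with no end in $C$. If $G'$ has $m$ disjoint $T_a$--$T_b$ paths, then their interiors are the required paths. Assume that it does not. By Menger's theorem, there is a $T_a$--$T_b$ linkage of size less than $m$ in $G'$, and a set $Z$ consisting of one vertex from each of its paths, that meets all $T_a$--$T_b$ paths of $G'$. The set $S=Z\cap C$ is non-empty, because $C$ is connected and has neighbors in both $T_a\setminus Z$ and $T_b\setminus Z$.

Let $C'$ be any component of $G[C\setminus S]$. It cannot have neighbors in both $T_a\setminus Z$ and $T_b\setminus Z$; by symmetry, assume that it has none in $T_a\setminus Z$. For each $s\in S$, the path of the linkage through $s$ starts at some $x_i\in T_a\setminus Z$. Add its subpath from $x_i$ to $s$ to the set $Y_i$. This subpath avoids $C'$, since any inner vertices it has lie in a component of $G[C\setminus S]$ adjacent to $x_i$. Moreover, $N(C')\subseteq N(C)\cup S$, and $s$ is the only vertex of the enlarged set that can belong to $N(C')$. So the new sequence is a guard for $C'$. As $C'$ was arbitrary, this contradicts $(*)$. \qed

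\subsection{Proof of Lemma~\ref{lem: grill}}

We follow the approach of~\cite{LS15}. Divide the columns into $2g^2$ \emph{blocks} of $2g$ consecutive columns each. For each block, let $F$ be the graph on the rows in which two rows are adjacent if an edge in some column of the block joins them. Every column of the block defines a connected spanning subgraph of $F$. Let $\tau$ be a spanning tree of $F$ with as many leaves as possible.

\paragraph{Case 1: for some block, $\tau$ has fewer than $g$ leaves.}
Then $\tau$ has fewer than $2g$ vertices of degree other than $2$, and its degree-$2$ vertices form fewer than $2g$ paths. Since $9g^2-2g\geq 2g(2g+4)$, there is a path $x_1,\ldots,x_{2g+4}$ in $\tau$ whose vertices all have degree $2$ in $\tau$.

We claim that $x_3,\ldots,x_{2g+2}$ have degree $2$ in $F$ as well. Suppose that one of them, $x_i$, is incident with an edge $x_iy$ of $F$ outside $\tau$. By symmetry, the path of $\tau$ from $x_i$ to $y$ begins with $x_i,x_{i+1},x_{i+2}$. Replace the edge $x_{i+1}x_{i+2}$ of $\tau$ by $x_iy$. Then $x_{i+1}$ becomes a leaf. The only leaf that can be lost is $y$, and in that case $y\neq x_{i+2}$, so $x_{i+2}$ becomes a leaf too. The number of leaves increases, a contradiction.

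It follows that a connected spanning subgraph of $F$ omits at most one edge of the path $x_3,\ldots,x_{2g+2}$. So each of the $2g$ columns of the block contains one of the two paths $x_3,\ldots,x_{g+2}$ and $x_{g+3},\ldots,x_{2g+2}$, and some $g$ columns contain the same one. These $g$ copies, together with the $g$ rows that they visit, give the $(g\times g)$-grid as a minor.

\paragraph{Case 2: for every block, $\tau$ has at least $g$ leaves.}
In each odd-numbered block, select $g$ rows that are leaves of its tree. The rows that are not leaves, restricted to the block, form a connected set, which we call a \emph{hub}. The hub has a neighbor on each selected row inside the block.

Inside any block, any $g$ vertices of the first column can be joined to any $g$ vertices of the last column by $g$ disjoint paths. This follows from Menger's theorem: a set of fewer than $g$ vertices misses a row through one of the former vertices, a row through one of the latter, and an entire column of the block.

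We can therefore construct disjoint paths $P_1,\ldots,P_g$ that traverse the first $2g^2-1$ blocks in order. They follow the selected rows in the odd blocks, and move to the next selected rows in the even blocks. Each hub is disjoint from these paths and adjacent to all of them.

Finally, divide the blocks into $g$ groups of $2g$ consecutive blocks, so that each group contains $g$ hubs. In every group, contract the part of each $P_i$ lying in the group to a single vertex. For $1\leq i<g$, use the $i$th hub of the group to join the vertices obtained from $P_i$ and $P_{i+1}$. This yields the $(g\times g)$-grid as a minor. \qed

\end{document}
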